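# Cops, robbers, and doubling graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual graphs with large cop number are high dimensional: at some scale they offer the robber many well separated ways to go. We show that this is not necessary. For every $d>1$ there is an infinite graph of Assouad dimension at most $d$ on which no finite number of cops can win, even if, following Lehner, chasing the robber away counts as a win. Under linear growth, finitely many cops always suffice.

The result comes from a family of finite graphs with uniformly bounded doubling constant, dimension at most $d$, and cop number at least $n^{1/2-1/(2d)-\varepsilon}$. This exponent is optimal up to a factor of two, and it approaches the exponent $1/2$ of Meyniel's conjecture as $d$ grows. As a consequence, we disprove Georgakopoulos's conjecture that every compact doubling geodesic space has finite cop number.

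## 1 Introduction

Cops and robbers goes back to Nowakowski and Winkler [20] and Quilliot [21], and the version with several cops is due to Aigner and Fromme [1]. A team of cops and a single robber move alternately along the edges of a connected graph $G$. The *cop number* $c(G)$ is the least number of cops who can force a capture. Meyniel conjectured that $c(G)=O(\sqrt n)$ for graphs on $n$ vertices, and Erde [5] recently proved the bound $O(n^{3/4}\log n)$.

On an infinite graph the robber can often just run away. Lehner [16] therefore counts this as a success for the pursuer, who *weakly wins* if the robber is caught or visits every vertex only finitely often. He proved that one cop weakly wins on every constructible graph. The converse turned out to be false [7, 12]. With several cops, a basic problem is to understand on which graphs finitely many are enough.

The same problem arises in Mohar's version of the game on compact geodesic spaces [18], where the cops only have to come arbitrarily close to the robber. Mohar conjectured that finitely many cops always suffice. Georgakopoulos [10] disproved this by gluing together shrinking copies of graphs with large cop number.

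The standard sources of large cop number are graphs of large girth [1, 8] and their subdivisions. They give the robber many separated options at a single scale, and it is natural to suspect that this is essential. The following notion rules it out. Let $C,d\ge1$. A metric space is a *$(C,d)$-space* if, whenever $0<r\le R$, every ball of radius $R$ can be covered by at most $C(R/r)^d$ balls of radius $r$. We say that a space has *dimension at most $d$* if it is a $(C,d)$-space for some $C$. The infimum of such $d$ is the Assouad dimension. It is finite exactly when the space is *doubling*, that is, when every ball can be covered by a bounded number of balls of half the radius.

Familiar finite dimensional examples do need few cops. This holds for grids of fixed dimension [17], for abelian Cayley graphs of fixed degree [9], and for compact hyperbolic manifolds [11]. Georgakopoulos conjectured that every compact doubling geodesic space has finite cop number [10, Conjecture 6.1].

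Our main result shows that bounded dimension allows the cop number to be almost as large as Meyniel's conjecture permits.

**Theorem 1.** *For all $d>1$ and $\varepsilon>0$ there is a constant $C$ such that there are arbitrarily large finite connected $(C,d)$-graphs $G$ with*
$$c(G)\ \ge\ n^{\frac12-\frac1{2d}-\varepsilon},\qquad n=|V(G)|.$$

For infinite graphs this gives a sharp threshold.

**Theorem 2.** *For every $d>1$ there is a connected graph of dimension at most $d$ on which no finite number of cops weakly wins. On every connected $(C,1)$-graph, a number of cops depending only on $C$ weakly wins.*

It also refutes Georgakopoulos's conjecture, in every dimension above one.

**Theorem 3.** *For every $d>1$ there is a compact geodesic space of dimension at most $d$ with infinite cop number.*

A standard separator argument shows that $(C,d)$-graphs have cop number $O(n^{1-1/d}\log n)$. Hence the exponent in Theorem 1 is within a factor of two of the truth. We do not close this gap, and our results give no new general upper bound towards Meyniel's conjecture.

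The construction borrows from several places. Lanes which split and merge at all scales are modelled on Laakso's spaces [14]. We use graphs of low degree polynomials as sets with small intersections, as in the designs of Nisan and Wigderson [19]. The robber's weights are in the spirit of Erdős and Selfridge [6]; weights have been used for the robber on graphs of large girth in [3]. The new ingredient is a coupling between neighbouring scales. It prevents the cops from matching the robber's position one scale at a time and keeping what they have gained.

Sections 2 and 3 contain preliminaries and the rules of the games. We construct the graphs in Section 4 and prove Theorem 1 in Section 5. Section 6 deals with infinite graphs and geodesic spaces, and Section 7 with upper bounds. We end with some questions.

## 2 Basic notions and auxiliary results

Balls are closed, and a graph is regarded as a metric space on its vertex set. Taking $r=1/2$ in the definition shows that in a $(C,d)$-graph

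$$\text{every ball of radius } R\ge 1 \text{ has at most } C(2R)^d \text{ vertices.}\tag{1}$$

In particular the degrees are bounded. Rescaling the metric of a $(C,d)$-space gives another $(C,d)$-space.

Let $X_1,X_2,\dots$ be a sequence of finite connected graphs, or a sequence of compact geodesic spaces, with diameters $\delta_i>0$. Choose $x_i,y_i\in X_i$ at distance $\delta_i$. The *chain* of the $X_i$ is obtained by identifying $y_i$ with $x_{i+1}$ for every $i$ and taking the path metric. It has a $1$-Lipschitz retraction onto each $X_i$, which sends all earlier pieces to $x_i$ and all later pieces to $y_i$.

**Lemma 4.** *Suppose that every $X_i$ is a $(C,d)$-space, and that either $\delta_{i+1}\ge2\delta_i$ for all $i$, or $\delta_{i+1}\le\delta_i/2$ for all $i$. Then the chain has dimension at most $d$.*

*Proof.* Let $0<r\le R$ and consider a ball of radius $R$. The pieces which it meets are consecutive. Its intersection with any one piece has diameter at most $2R$, so it can be covered by $C(2R/r)^d$ balls of radius $r$. We do this for the first piece and, if there is one, for the last.

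Every other piece met by the ball has both $x_i$ and $y_i$ in the ball, so $\delta_i\le2R$. The pieces with $\delta_i\le r/2$ are consecutive and their diameters sum to at most $r$, so one ball covers them all. A piece with $r/2<\delta_i\le 2R$ needs at most $C(2\delta_i/r)^d$ balls, and these numbers sum to at most $2C(4R/r)^d$. ∎

For a graph $G$, let $|G|$ be the geodesic space obtained by turning every edge into a segment of length $1$.

**Lemma 5.** *If $G$ is a connected $(C,d)$-graph, then $|G|$ is a $(C',d)$-space, where $C'$ depends only on $C$ and $d$.*

*Proof.* Let $0<r\le R$ and consider a ball of radius $R$ in $|G|$. If $r\ge2$, take a vertex nearest to its centre. Cover the vertices within distance $R+1$ of this vertex by balls of radius $r/2$, and double their radii.

If $r<2$, then by (1) the ball meets $O(\max\{1,R\}^d)$ edges. It meets each in at most two segments, of length at most $\min\{1,2R\}$. Covering these segments separately takes $O((R/r)^d)$ balls. ∎

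## 3 The rules of the game

As in [16], the cops are female and the robber is male. On a graph, the cops choose their starting vertices and then the robber chooses his. The two sides then alternate, beginning with the cops. In a move, every member of the moving side may stay put or step to a neighbour. The robber is *caught* if he shares a vertex with a cop. On a connected graph the starting vertices of the cops are irrelevant, because they can begin by walking to any others.

We say that $k$ cops *weakly win* if they can ensure that the robber is caught or visits every vertex only finitely often. For $k=1$ this is Lehner's definition. It should not be confused with the coarse game of [15], in which the robber may be much faster than the cops.

On a compact geodesic space $X$ we use the rules in [10, 18]. The robber chooses all starting positions and a sequence of positive step lengths with infinite sum. In each step he moves by at most the current step length, and then every cop does the same. The cops win if the infimum of their distances to the robber over the whole game is $0$. The cop number $c(X)$ is the least number of cops who can force this, and is $\infty$ if there is no such number.

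The next observation appears in [10, 18]. We include its short proof.

**Lemma 6.** *Let $G$ be a finite connected graph and $k<c(G)$. Using steps of length $1$, the robber can keep distance at least $1/2$ from $k$ cops on $|G|$.*

*Proof.* The robber stays on vertices and plays a winning strategy for $G$ against imaginary cops, starting from a position in which it is his turn. Each imaginary cop occupies a vertex within distance $1/2$ of the corresponding real cop.

After the real cop has moved, she is within distance $3/2$ of this vertex. Hence the vertex itself or one of its neighbours is within distance $1/2$ of her, and the imaginary cop moves there. The robber never shares a vertex with an imaginary cop, so the claim follows. ∎

## 4 The construction

Our graphs consist of layers arranged around a long cycle. A vertex carries a bounded number of labels at every scale, and a label can only be changed by leaving the arc of layers to which it belongs. The robber will always run forward, so a cop who is behind him cannot catch up.

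This leaves two kinds of cop. The first comes towards the robber from the front, as in Erde's interception strategy [5]. She has to guess about half of his labels. The second runs beside him in the same layer and tries to copy his choices. To stop her, we let the choices for a new label depend on the labels which are about to expire.

Throughout this section and the next, fix an integer $a\ge4$, a prime $p$ and an integer $b\ge5a$. For each $L\ge1$ we define a graph $G_L$. Put
$$h_j=b^{j+1}\quad(j\ge0),\qquad P=h_{L+1}.$$
For integers $x\le y$, we write $[x,y]$ for the set of residues of $x,x+1,\dots,y$ in $\mathbb Z_P$.

For $1\le j\le L$, a *mark of level $j$* is an element $s\in\mathbb Z_P$ with $s\equiv b^j\pmod{h_j}$. Every mark is a multiple of $b$. The marks of level greater than $j$ are multiples of $h_j$, while those of level $j$ are not. In particular, every mark has only one level.

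To a mark $s$ of level $j$ we attach the *arc*
$$J(s)=[s,\ s+ah_j-1].$$
It has level $j$, *starts* at $s$ and *ends* at the mark $s+ah_j$. Exactly one arc starts and exactly one arc ends at each mark. Every element of $\mathbb Z_P$ lies in exactly $a$ arcs of each level.

If $s$ has level $j$, then a *parent* of $J(s)$ is an arc which contains $[s-1,\,s-1+h_{j-1}]$ but does not contain $J(s)$.

**Lemma 7.** *Every arc has at most $3a$ parents.*

*Proof.* Let $J(s)$ have level $j$. An arc of level at most $j-2$ has fewer than $h_{j-1}$ elements, so it is not a parent. At most $a$ parents have level $j-1$ and at most $a$ have level $j$, since all parents contain $s-1$. The parents of level greater than $j$ end at distinct multiples of $h_j$ in $J(s)$, and there are only $a$ such multiples. ∎

**Vertices.** A vertex of $G_L$ consists of

- a *layer* $x\in\mathbb Z_P$,
- a *label* in $\mathbb F_p^2$ on each arc containing $x$, and
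- if $x+1$ is a mark, a *key* $\kappa\in\mathbb F_p$.

Two vertices *agree* on an arc if they have the same label on it.

Suppose that $x+1$ is a mark, and fix an order on the parents of $J(x+1)$. Consider a vertex in layer $x$ with key $\kappa$ and labels $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$ on these parents. Its *curve* is the set $\{(\xi,f(\xi)):\xi\in\mathbb F_p\}$, where
$$f(\xi)=\kappa+\sum_{i=1}^m\bigl(\alpha_i\xi^{2i-1}+\beta_i\xi^{2i}\bigr).$$

**Edges.** Edges only join consecutive layers. A vertex $u$ in layer $x$ is adjacent to a vertex $v$ in layer $x+1$ if

- they agree on all arcs containing both $x$ and $x+1$, and
- in case $x+1$ is a mark, the label of $v$ on $J(x+1)$ lies on the curve of $u$.

We call $v$ a *forward neighbour* of $u$. Thus, when walking forward past a mark $s$, one first chooses a key on entering layer $s-1$, and then a point of the curve on entering layer $s$. There are $p$ options each time, and no other choices. A vertex has at most $p^2$ neighbours in the preceding layer: such a neighbour is determined by its label on the arc which ends, if there is one. Hence the degrees are at most $p^2+p$. Moreover,

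$$|V(G_L)|\le Pp^{2aL+1}=b^2p\,(bp^{2a})^L.\tag{2}$$

We will often use the following two facts.

**(F1)** Along any walk, the label on an arc stays the same as long as the walk stays in the layers of that arc.

**(F2)** If $s$ is a mark and two vertices in layer $s-1$ disagree on some parent of $J(s)$, then their curves have at most $6a$ common points.

The first is immediate. The second holds because, by Lemma 7, the two curves come from distinct polynomials of degree at most $6a$.

**Proposition 8.** *The graph $G_L$ is a connected $(C,\,1+2a\log_bp)$-graph, where $C$ depends only on $a$, $b$ and $p$.*

*Proof.* Let $\rho=b^i$ with $1\le i\le L+2$. From each vertex $u$, walk fewer than $\rho$ steps forward to a vertex $u'$ whose layer $y$ is a multiple of $\rho$. The *type* of $u$ consists of $y$ and the labels of $u'$ on the arcs containing $[y,y+\rho]$.

Vertices in layer $y$ have no key. Starting from $u'$, we can therefore walk $\rho$ steps forward while choosing every key to be $0$ and every new label to be $(0,0)$. The end of this walk depends only on the type of $u$. Hence vertices of the same type have distance at most $4\rho$. For $\rho=P$ there is only one type, so $G_L$ is connected and has diameter at most $4P$.

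Now let $R\ge\rho$ be an integer and let $v$ be a vertex in layer $x$. We count the types of the vertices $u$ within distance $R$ of $v$. Since $u'$ is within distance $2R$ of $v$, its layer $y$ lies in $I=[x-2R,x+2R]$. This leaves at most $5R/\rho$ choices for $y$. By (F1), $u'$ agrees with $v$ on all arcs containing $I$. For fixed $y$, it remains to count the arcs which contain $[y,y+\rho]$ but not $I$.

- Levels with $h_j<\rho$ contribute none, because then $ah_j<\rho$.
- There are at most $\log_b(R/\rho)+2$ levels with $\rho\le h_j\le4R$. Each contributes at most $a$ arcs.
- An arc of a level with $h_j>4R$ contributes only if it starts or ends at a mark in $I$. Let $j_0$ be the least such level. Then $I$ contains at most one mark of level $j_0$ and at most one multiple of $h_{j_0}$. So these levels contribute at most $4$ arcs in total.

Each label takes $p^2$ values. The number of types in the ball is therefore at most
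$$5p^{4a+8}\,(R/\rho)^{1+2a\log_bp}.$$

Finally, let $0<r\le R$ be arbitrary. If $r\ge4P$, one ball of radius $r$ covers the graph. If $4b\le r<4P$, use the estimate above with $\lfloor R\rfloor$ and with $\rho$ such that $4\rho\le r<4b\rho$. If $r<4b$, first cover by balls of radius $4b$, and then cover each of these by its boundedly many vertices. ∎

## 5 A strategy for the robber

Put
$$\mu=\frac{1}{2a^{2a}}\Bigl(\frac{p}{6a}\Bigr)^{a-3}.$$

**Theorem 9.** *If $\mu\ge2a$, then $c(G_L)\ge\mu^L$.*

Assume that $\mu\ge 2a$, so that in particular $p>6a$, and that there are fewer than $\mu^L$ cops. We may assume that they all start in layer $\lfloor P/2\rfloor$. The robber starts in layer $0$ and always moves to a forward neighbour.

*Time $0$* is the moment after the first move of the cops. In *round* $t\ge1$ the robber enters layer $t \bmod P$ and the cops reply. *Time $t$* is the end of this round.

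The *lead* of a cop at time $t$ is the number $\lambda_t\in\{0,\dots,P-1\}$ such that she is in layer $t+\lambda_t \bmod P$. For $0\le j\le L+1$, we call her *$j$-close at time $t$* if $\lambda_t\le h_j$ and she agrees with the robber on every arc containing $[t,t+h_j]$. Every cop is always $(L+1)$-close.

The robber will maintain the following for all $t\ge 0$ and $0\le j\le L+1$:

$$\text{fewer than }\mu^{j-1}\text{ cops are }j\text{-close at time }t.\tag{3}$$

We first record what closeness tells us about the past.

**Lemma 10.** *Let $0\le j\le L$ and suppose that a cop is $j$-close at time $\tau$. Let $\max\{0,\tau-ah_j\}\le t\le t'\le\tau$. Then*

(i) $\lambda_{t'}\le\lambda_t\le\lambda_{t'}+2(t'-t)$, *and*

(ii) *she is $(j+1)$-close at time $t$.*

*Proof.* In each round the lead decreases by $0$, $1$ or $2$ modulo $P$. Since $\lambda_\tau+2ah_j\le(2a+1)h_j<P$, no reduction modulo $P$ occurs when we follow it backwards from $\tau$ to $t$. This proves (i), and shows that her lead is at most $(2a+1)h_j<h_{j+1}$ throughout.

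Since $(3a+1)h_j\le h_{j+1}$, both she and the robber stay in the layers $[t,t+h_{j+1}]$ from time $t$ to time $\tau$, and this set contains $[\tau,\tau+h_j]$. Consider an arc containing $[t,t+h_{j+1}]$. They agree on it at time $\tau$, and so by (F1) they agree on it at time $t$. ∎

We can now describe the strategy. The robber keeps a number of *ledgers*, each of which looks after one level during one period of time.

Let $1\le j\le L$, write $h=h_j$, and let $\sigma$ be an integer with $\sigma\equiv b^j\pmod h$. The ledger $(j,\sigma)$ is responsible for the times $\sigma\le\tau<\sigma+h$. Put
$$s_i=\sigma-ih\quad(0\le i\le a-2),\qquad t_0=s_{a-2}-2.$$
For every such $\tau$ we have

$$\tau-t_0\le ah\qquad\text{and}\qquad [s_i,\tau+h]\subseteq J(s_i)\quad(0\le i\le a-2).\tag{4}$$

If $t_0\ge0$, the ledger is opened at time $t_0$. It gives *weight* $1$ to every cop who is $(j+1)$-close at that time, and weight $0$ to the others.

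The weights are changed by *tests*. Fix $i$, and write $s=s_i$ and $J=J(s)$. Call a cop *exposed at $i$* if
$$\lambda_{s-2}\le(2a-2i-3)h.$$
Only exposed cops are tested in rounds $s-1$ and $s$, as follows.

- **Round $s-1$,** in which the robber chooses a key. An exposed cop is tested if $\lambda_{s-2}\ge3$. She passes if at time $s-2$ she has a label on $J$, and this label lies on the curve of the robber's new vertex.

- **Round $s$,** in which the robber chooses his label on $J$. An exposed cop *slips through* if at time $s-1$ she is in layer $s-1$ and agrees with the robber on all parents of $J$. Every other exposed cop is tested. She passes if at time $s-1$ one of the following holds:
  - she has a label on $J$, and it is the label which the robber now chooses;
  - she is in layer $s-1$, and the label which he chooses lies on her curve.

If a cop passes a test, her weight is multiplied by $p/(6a)$. If she fails, it is set to $0$.

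Before he moves, the robber knows who will be tested, and which of his $p$ options would let each of them pass. In round $s-1$ at most one option lets a given cop pass, because the key is the constant term of his polynomial. In round $s$ at most $6a$ options do, by (F2). Hence, averaged over his options, the total weight in a ledger does not increase.

Distinct marks are at least $b$ apart, so at most $a-1$ ledgers conduct tests in any one round. For each of them with positive total weight, consider the ratio of the new total to the old. The sum of these ratios has average at most $a-1$, and the robber chooses an option for which it is at most $a-1$. This completes the strategy. Each ledger conducts tests in $2(a-1)$ rounds, so

$$\text{the total weight in a ledger never exceeds } a^{2a} \text{ times its initial value.}\tag{5}$$

The next lemma is the heart of the proof. A cop with a large lead avoids some tests, but while she reduces this lead she is tested twice at every mark.

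**Lemma 11.** *Suppose that the ledger $(j,\sigma)$ is opened, and that a cop is $j$-close at a time $\tau$ with $\sigma\le\tau<\sigma+h$. Then at least one of the following holds.*

(a) *She is $(j-1)$-close at one of the times $s_i-1$, where $0\le i\le a-2$.*

(b) *Her final weight in the ledger is at least $(p/(6a))^{a-3}$.*

*Proof.* By (4), Lemma 10 applies to all times from $t_0$ to $\tau$. In particular, her initial weight is $1$.

Suppose first that she slips through in round $s=s_i$. Her lead is $0$ at time $s-1$, so by Lemma 10(i) it remains $0$ until time $\tau$. Let $I$ be an arc containing $[s-1,s-1+h_{j-1}]$. If $I$ is a parent of $J(s)$, she agrees with the robber on $I$ at time $s-1$. If not, then $I$ contains $J(s)$, so by (4) it contains $[s-1,\tau+h]$. They agree on $I$ at time $\tau$, and neither has left $I$ since time $s-1$, so they also agree on it at time $s-1$. Thus (a) holds. From now on, assume that she never slips through.

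*She passes every test that she takes.* Suppose that she is exposed at $i$, and write $s=s_i$ and $J=J(s)$. Represent her layer at time $t$ by the integer $y_t=t+\lambda_t$. For $s-2\le t\le\tau$, Lemma 10(i) gives both $\lambda_t\le\lambda_{s-2}$ and $\lambda_t\le\lambda_\tau+2(\tau-t)$. Adding these, we obtain
$$2y_t\le\lambda_{s-2}+\lambda_\tau+2\tau<(2a-2i-3)h+h+2(\sigma+h)=2(s+ah).$$
So $t\le y_t<s+ah$. In particular, she stays in $J$ from time $s$ to time $\tau$. By (4) she agrees with the robber on $J$ at time $\tau$. By (F1), her label on $J$ at time $s$ is therefore the one which he chose in round $s$.

If $y_{s-1}\ge s$, she already had this label at time $s-1$. Otherwise $y_{s-1}=s-1$ and $y_s=s$, so this label lies on the curve which she had at time $s-1$. In both cases she passes the test in round $s$.

If $\lambda_{s-2}\ge3$, then $y_{s-2}\ge s+1$ and $y_{s-1}\ge s$, so she had the same label at time $s-2$. It lies on the robber's curve, since he went on to choose it. Hence she passes the test in round $s-1$ as well.

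*She takes at least $a-3$ tests.* If she is exposed at every $i$, she is tested in all $a-1$ rounds $s_i$. Otherwise, let $m\le a-2$ be the least index at which she is not exposed. She is tested in the $m$ rounds $s_0,\dots,s_{m-1}$. By Lemma 10(i),
$$(2a-2m-3)h<\lambda_{s_m-2}\le\lambda_\tau+2(\tau-s_m+2)\le(2m+3)h+2 .$$
Since $h\ge3$, this implies $2m\ge a-3$. Moreover, for $0\le i<m$,
$$\lambda_{s_i-2}\ge\lambda_{s_m-2}-2(m-i)h>(2a-4m+2i-3)h .$$
The right hand side is at least $h\ge3$ whenever $i\ge2m-a+2$. For these $i$ she is also tested in round $s_i-1$, which gives $\min\{m,a-m-2\}$ further tests. Altogether she takes at least $\min\{2m,a-2\}\ge a-3$ tests, and (b) follows. ∎

*Proof of Theorem 9.* We prove (3) by induction on time. Suppose that it holds at all times before $\tau$. The case $j=L+1$ is our assumption on the number of cops. The case $j=0$ follows from the case $j=1$, which says that no cop is $1$-close, since every $0$-close cop is $1$-close by Lemma 10(ii).

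So let $1\le j\le L$, and let $(j,\sigma)$ be the ledger responsible for $\tau$. If $t_0<0$, then $\tau<ah_j$ by (4). By Lemma 10(i), a cop who is $j$-close at time $\tau$ would then have $\lambda_0\le(2a+1)h_L$. However,
$$\lambda_0\ge \lfloor P/2\rfloor-1>(2a+1)h_L,$$
because $P\ge5ah_L$ and $a\ge4$. So there is no such cop.

If $t_0\ge0$, we apply Lemma 11. By induction, fewer than $a\mu^{j-2}$ cops satisfy (a). Also by induction, the initial total weight of the ledger is less than $\mu^j$. By (5), the number of cops satisfying (b) is thus less than
$$a^{2a}\mu^j\Bigl(\frac{6a}{p}\Bigr)^{a-3}=\frac{\mu^{j-1}}2 .$$
As $\mu\ge2a$, we also have $a\mu^{j-2}\le\mu^{j-1}/2$. This proves (3).

In particular, no cop is ever $1$-close. A cop on the robber's vertex would be $1$-close, and so would a cop on one of its forward neighbours. Hence the robber is never caught. ∎

*Proof of Theorem 1.* Choose $a\ge4$ such that
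$$\frac{a-3}{a}\cdot\frac{d-1}{2d}>\frac{d-1}{2d}-\varepsilon .$$
For a prime $p$, put $b=\lceil p^{2a/(d-1)}\rceil$. Then $1+2a\log_bp\le d$, and
$$\lim_{p\to\infty}\frac{\log\mu}{\log(bp^{2a})}=\frac{a-3}{2a+2a/(d-1)}=\frac{a-3}{a}\cdot\frac{d-1}{2d}.$$
Fix $p$ so large that $b\ge5a$, that $\mu\ge2a$, and that the quotient on the left exceeds $\frac{d-1}{2d}-\varepsilon$. By Proposition 8, all $G_L$ are $(C,d)$-graphs with the same $C$. By Theorem 9 and (2), they satisfy the required inequality for all sufficiently large $L$. ∎

## 6 Infinite graphs and geodesic spaces

Fix $d>1$. Theorem 1 provides a constant $C$ and finite connected $(C,d)$-graphs $H_1,H_2,\dots$ with $c(H_i)\to\infty$. Their degrees are bounded, so their diameters tend to infinity. Passing to a subsequence, we may assume that the diameter at least doubles from each graph to the next.

*Proof of the first part of Theorem 2.* Let $G$ be the chain of the $H_i$. It has dimension at most $d$ by Lemma 4. Given $k$ cops, the robber picks $i$ with $c(H_i)>k$. He stays in $H_i$ and plays a winning strategy against the images of the cops under the retraction onto $H_i$. He is never caught. Since $H_i$ is finite, he visits some vertex infinitely often. ∎

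*Proof of Theorem 3.* Rescale $|H_i|$ to a space $X_i$ of diameter $2^{-i}$, and let $X$ be the completion of the chain of the $X_i$. The completion adds one point, to which the $X_i$ converge, and $X$ is compact and geodesic. By Lemmas 4 and 5 the chain has dimension at most $d$. So does $X$, since closed balls which cover a set also cover its closure.

Given $k$ cops, the robber picks $i$ with $c(H_i)>k$, and takes every step length to be the length $\ell$ of an edge of $X_i$. By Lemma 6, he can stay in $X_i$ at distance at least $\ell/2$ from the images of the cops under the retraction onto $X_i$. The retraction is $1$-Lipschitz and fixes his position, so the cops themselves are at least as far away. Hence $c(X)>k$ for every $k$. ∎

## 7 Upper bounds

The bounds in this section use only the growth condition (1), which is inherited by subgraphs. For the first we need two known results. Campbell et al. [4] proved that the treewidth of a finite graph in which every ball of radius $R\ge1$ has at most $KR$ vertices is bounded by a function of $K$. Joret, Kamiński and Theis [13] proved that a finite connected graph of treewidth $w$ has cop number at most $w/2+1$.

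*Proof of the second part of Theorem 2.* Let $G$ be a connected $(C,1)$-graph. By (1) and the results just quoted, there is $k=k(C)$ such that $k$ cops win on every finite connected subgraph of $G$. We may thus assume that $G$ is infinite.

Fix a vertex $o$. For each integer $R\ge 1$, it follows from (1) that some sphere around $o$ with radius in $(R,2R]$ has at most $4C$ vertices. So there are spheres $S_1,S_2,\dots$ around $o$ of increasing radii, each with at most $4C$ vertices.

Two teams of $\lfloor4C\rfloor$ cops occupy these spheres alternately. The team on $S_i$ stays there until $S_{i+1}$ is occupied. If the robber is ever enclosed by an occupied sphere, its team stays put, and $k$ further cops catch him in the finite ball which it bounds. Otherwise, for every $i$ he remains outside $S_i$ from the moment it is occupied. In that case he visits every vertex only finitely often. ∎

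The second bound is the usual ball growing argument.

**Proposition 12.** *For fixed $C$ and $d>1$, every connected $(C,d)$-graph on $n$ vertices has cop number $O(n^{1-1/d}\log n)$.*

*Proof.* Let $H$ be a subgraph with $m$ vertices. We claim that one can delete $O(m^{1-1/d}\log m)$ vertices from $H$ so that every component has at most $m/2$ vertices. We may assume that $m$ is large. Let $R$ be the largest integer with $C(2R)^d\le m/2$, and put $\theta=m^{1/R}-1$, so that $\theta=O(m^{-1/d}\log m)$.

Around any vertex there is a radius $1\le\rho\le R$ such that the sphere of radius $\rho$ has at most $\theta$ times as many vertices as the ball of radius $\rho-1$. Otherwise the ball of radius $R$ would have more than $(1+\theta)^R=m$ vertices. Set this sphere aside, remove the whole ball of radius $\rho$, and repeat in the remaining graph. At most $\theta m$ vertices are set aside in total. Deleting them from $H$ leaves components which each lie in one of the balls, and this proves the claim.

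The cops occupy such a set in the whole graph, and then fresh cops do the same in the robber's component, and so on. The size of this component at least halves each time. The numbers of cops used therefore sum to $O(n^{1-1/d}\log n)$. ∎

## 8 Outlook and open questions

Theorem 1 and Proposition 12 leave a factor of two between the exponents. The separators in the proof of Proposition 12 also show that $(C,d)$-graphs have treewidth $O(n^{1-1/d}\log n)$. If graphs of treewidth $w$ have cop number $O(\sqrt w)$, a possibility raised in [2], then our exponent is the correct one.

**Question 13.** For fixed $C$ and $d>1$, is the cop number of every connected $(C,d)$-graph at most $n^{1/2-1/(2d)+o(1)}$?

Our graphs treat different layers very differently. In a Cayley graph, a cop whose position differs from the robber's by a central element can preserve this difference by copying his moves. Our construction is designed to prevent any such lasting progress, so it does not seem to carry over to nilpotent groups.

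**Question 14.** Do finitely many cops weakly win on every connected, locally finite, vertex transitive graph of polynomial growth?

Finally, the spaces in Theorem 3 are built from graphs and have a great deal of topology.

**Question 15.** Is there a doubling geodesic metric with infinite cop number on a compact manifold?
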